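# The intersecting family process with edges of linear size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersecting family process builds a maximal intersecting family of $k$-subsets of $[n]$ by repeatedly adding a random set that meets all earlier ones. We find the size and structure of its output for $k=\lfloor\alpha n\rfloor$, $0<\alpha\le 1/4$. With high probability it has $N(d/N)^{(n-k)/(2k)}e^{O(n^{1/3})}$ members, where $N=\binom nk$ and $d=\binom{n-k}k$, and almost all of them share one element.

## 1 Introduction

Let $\Omega=\binom{[n]}k$. The *intersecting family process* chooses members of $\Omega$ one at a time, each uniformly among the unused sets that meet all earlier choices. It ends with a maximal intersecting family $\mathcal I_k$. Equivalently, $\mathcal I_k$ is the random greedy independent set of the Kneser graph, which has $N=\binom nk$ vertices and degree $d=\binom{n-k}k$. For $k<n/2$ the largest possible outputs are the stars $\mathcal A_v=\{A\in\Omega:v\in A\}$, by the Erdős–Ko–Rado theorem [7].

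Bohman, Cooper, Frieze, Martin and Ruszinkó [3] introduced the process and showed that $\mathcal I_k$ is w.h.p. a star exactly when $k=o(n^{1/3})$. The case $k=\Theta(n^{1/3})$ was studied further by Patkós [11] and by Bennett, Frieze, Newman and Pegden [2]. For $n^{1/3}\ll k\ll n^{5/12}$, Bohman, Frieze, Martin, Ruszinkó and Smyth [4] proved that $\mathcal I_k$ lies almost entirely in one star. For linear $k$ the following is known.

**Theorem 1** ([2]). *Let $k=\lfloor\alpha n\rfloor$ with $0<\alpha<1/2$. There are constants $c,c'>0$ such that w.h.p. $cN\log N/d\le|\mathcal I_k|\le N^{1-c'}$.*

These bounds differ by an exponential factor. The size and the structure of $\mathcal I_k$ are both left open in [2]. We determine both when $\alpha\le1/4$.

**Theorem 2.** *Let $k=\lfloor\alpha n\rfloor$ with $0<\alpha\le1/4$. Then w.h.p.*

(a) $\displaystyle |\mathcal I_k|=N\left(d/N\right)^{(n-k)/(2k)}e^{O(n^{1/3})}$;

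(b) *there is $v\in[n]$ with $|\mathcal I_k\setminus\mathcal A_v|=o(|\mathcal I_k|)$.*

For $\alpha=1/4$ the size is about $e^{0.435n}$. The lower bound in Theorem 1 is about $e^{0.085n}$, and a star has about $e^{0.562n}$ members. So the process commits to a star but obtains an exponentially small part of it.

The mechanism is as follows. Put $p=k/n$ and $\lambda=k/(n-k)\le1/3$. For a long time the available sets resemble a random family of density $e^{-t}$. This state is unstable: fluctuations of size $\sqrt{d/N}$ along linear functions are amplified by $e^{\lambda t}$, and they reach order one at the density in (a). The main work is to show that little is lost afterwards. The available sets then resemble a receding half-space with Gaussian weights. Larger weights grow faster, and the largest blows up within time $n^{1/3}$.

To state this part we need some notation. Throughout, $c,C$ denote positive constants depending on $\alpha$, and $L=\log^2n$. Averages $\langle h\rangle$ and norms of functions refer to uniform probability measure. Two sets are *neighbours* if they are disjoint, and $Th(A)$ is the mean of $h$ over the neighbours of $A$. For a vector $w$ we write $w(A)=\sum_{i\in A}w_i$.

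Functions on $\Omega$ split into orthogonal *levels*, with projections $\Pi_j$. Level $j$ has dimension at most $\binom nj$, and $T$ acts on it as $\lambda_j=(-1)^j(k)_j/(n-k)_j$; see [10]. Level 1 consists of the functions $w(A)$ with $\sum w_i=0$. By symmetry the kernel of $\Pi_j$ is bounded by $n^j$. Hence the kernel of $T^r$ is at most $2$ for $r\ge C\log n$, and $\|T^r(1-\Pi_0-\Pi_1)\|_{\infty\to\infty}\le n^C\lambda^{2r}$ for all $r$. Summing the exponential series gives
$$\|e^{-sT}\|_{\infty\to\infty}\le n^Ce^{\lambda s},\qquad \|e^{-sT}(1-\Pi_1)\|_{\infty\to\infty}\le n^Ce^{\lambda^2s}.\tag{1}$$

Put $i^*=\min(i,n+1-i)$. Call $u\in\mathbb R^n$ *typical* if $\sum u_i=0$, $n/2\le\sum u_i^2\le2n$, and
$$n^{-3}\le u_i-u_{i+1}\le1,\quad |u_i|\le2\sqrt{\log(en/i^*)},\quad u_1\ge\sqrt{\log n},\quad u_1-u_2\ge(\log n)^{-0.6}.\tag{2}$$
A centred and sorted standard Gaussian vector is w.h.p. typical. Write $x(A)=u(A)/\sqrt n$.

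**Theorem 3.** *Fix $\beta>0$, and let $n$ be large and $u$ typical. Let $\rho=e^{-\phi}$ solve*
$$\partial_t\phi=e^tTe^{-\phi}\tag{3}$$
*from time $t=-\sqrt n/\lambda$, at which $\|\phi-t\|_\infty\le e^{-\sqrt n+n^{0.1}}$ and $\Pi_1\phi=-e^{-\sqrt n}x$. Then at some time $t\in[0,n^{1/3}]$,*
$$e^{-n^{1/3}}\le\langle\rho\rangle\le n^C\qquad\text{and}\qquad\langle\rho\,1_{\Omega\setminus\mathcal A_1}\rangle\le\beta\langle\rho\rangle .$$

For comparison, a uniformly random intersecting family w.h.p. lies inside a star [1, 14]. The junta theorem of Dinur and Friedgut [6] does not give (b), because its error term is much larger than $|\mathcal I_k|$.

The first part of our proof uses the differential equation method [13]. As in [2], sets of high codegree with a chosen set are treated as exceptions. Following noise as it grows out of an unstable state is familiar from particle systems [5]. The second part uses shifting, exponential tilting, a Feynman–Kac formula and Doeblin coupling. We use Hoeffding's inequality [9], with and without replacement. We also use Freedman's inequality [8]: a martingale with jumps at most $a$ and predictable variation at most $b$ ever deviates by $y$ with probability at most $2\exp(-y^2/(2b+2ay))$.

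Section 2 derives Theorem 2 from Theorem 3. Section 3 proves Theorem 3, and Section 4 lists what remains open.

## 2 Proof of Theorem 2

Call a set *open* if it meets every set selected so far, and let $V_t$ be the family of open sets at time $t\ge0$. Select each open set at rate $e^t/d$. A repeated selection has no effect, so $V_t$ decreases to $\mathcal I_k$. Put $f=e^t1_{V_t}$ and $g=Tf-1$. A set $Z$ is selected at rate $f(Z)/d$, and this sets $f$ to zero on its neighbours. Thus
$$df=-fg\,dt+d\mathcal M\tag{4}$$
for a martingale $\mathcal M$.

Let $\gamma=d/N$ and define $t^*$ by $e^{\lambda t^*}\sqrt{\gamma(n-1)/2}=1-p$. Then $e^{-t^*}=\gamma^{1/(2\lambda)}n^{O(1)}$. Put $\zeta=e^{\lambda(t-t^*)}$ and $t_1=t^*-\sqrt n/\lambda$. In this section $\tilde O$ hides factors $\exp((\log n)^{O(1)})$.

Fix $\alpha'<1/2$ close to $1/2$, and put $k'=\lfloor\alpha'n\rfloor$ and $d'=\binom{k'}k$. Let $U$ average a function over the $k$-subsets of each $k'$-set. Let $T'$ be the analogue of $T$ for $k'$-sets. Then $T=U^*T'U$ and $U$ preserves levels. On level $j$ the norm of $T'$ is at most $\lambda'^j$, where $\lambda'=k'/(n-k')<1$.

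For some constant $c_0>0$,
$$e^{t^*}/(\gamma d')\le e^{-c_0n},\qquad \gamma\operatorname{tr}(T^2U^*U)\le\sqrt\gamma\,e^{-c_0n}.\tag{5}$$
Indeed, $\gamma\ge(1-\lambda)^k$ gives $\log(1/\gamma)\le k/2$ and $t^*\le3k/4$, while $\log d'\ge1.3k$. For the second inequality, $U^*U$ has eigenvalue at most $(1.1\lambda)^j$ on level $j$, so the trace is at most $e^{1.1\lambda^3n}$. Finally $2.2\lambda^3\le0.98p\lambda$, and Stirling's formula gives
$$\frac1n\log\frac1\gamma=\sum_{r\ge2}\frac{2^r-2}{r(r-1)}p^r+o(1)\ge p\lambda+o(1).$$

### 2.1 The good event

A set $A$ becomes *bad* when a set $Z$ with $|Z\setminus A|\le n^{0.6}$ is selected. Write $f=f^{\rm bad}+f^{\rm good}$ accordingly. The good event consists of the following conditions.

* **(G1)** $Uf\le3$, and there have been at most $n^2/\gamma$ selections.
* **(G2)** $\|\Pi_{\le L}(f-1)\|_2\le e^{\log^4n}\zeta$.
* **(G3)** $|g(A)|\le n^{-4}$ whenever $A$ is not bad.

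We stop the process at the first failure and show that w.h.p. there is none by time $t_1$.

The common neighbours of two sets are the $k$-subsets of a set of size at least $n-2k\ge k'$. So (G1) gives
$$Tf\le3,\qquad TfT\le3T^2\ \text{entrywise},\qquad q(A,Z)\le3(1-\lambda)^{|Z\setminus A|},\tag{6}$$
where $q(A,Z)$ is $1/d$ times the sum of $f$ over the common neighbours of $A$ and $Z$. By Cauchy–Schwarz,
$$\langle f(U^*h)^2\rangle\le3\|h\|_2^2,\qquad\|U(fh)\|_2^2\le3\langle fh^2\rangle.\tag{7}$$
There are at most $e^{n^{0.7}}/\gamma$ bad sets, so (5) gives
$$Uf^{\rm bad},\ Tf^{\rm bad}\le e^{-c_0n/2},\qquad\langle f^{\rm bad}\rangle\le\zeta e^{-c_0n/2}.\tag{8}$$

### 2.2 The upper bound on $Uf$

Selections occur at total rate at most $3/\gamma$, which gives the second part of (G1) w.h.p.

Call $A,A'$ *far* if $|A\setminus A'|\ge L$. Let $\mathcal S$ consist of at most $n^2$ pairwise far sets. Until one of them becomes bad, the relative drift of $\prod_{A\in\mathcal S}f(A)$ is at most
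$$\sum_A|g(A)|+\sum_{A\ne A'}q(A,A')\le2n^{-2}.$$
Hence
$$\mathbb E\prod_{A\in\mathcal S}f^{\rm good}_t(A)\le2,\tag{9}$$
where the product is taken to be zero after a failure.

Fix a $k'$-set $X$ and expand the $n^2$-th moment of $\sum_{A\subset X}f^{\rm good}(A)$. An entry that is not far from all earlier entries has at most $n^{2L+2}$ choices and contributes a factor at most $e^t$. So the moment is at most $2(d'+n^{2L+2}e^t)^{n^2}$. By (5) and Markov's inequality, w.h.p. $Uf^{\rm good}\le2$ everywhere at all multiples of $1/10$. Between these times $f$ grows by a factor at most $e^{0.1}$. With (8), this shows that (G1) does not fail.

### 2.3 Dynamic concentration of the low levels

Let $\chi$ run over an orthonormal eigenbasis of the levels $0,\dots,L$. There are $n^{O(L)}$ such functions, and each satisfies $\|\chi\|_\infty\le n^L$. Put $W=U^*U$. By (6), the predictable variation of $U(\chi\mathcal M)$ in $L^2$ grows at rate at most
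$$3\gamma\|\chi\|_\infty^2\sum_{A,A'}f(A)f(A')\,T^2(A,A')\,W(A,A').$$
Here $T^2$ and $W$ are stochastic matrices, with entries at most $1/d$ and $1/d'$ respectively.

By (9), far pairs with neither set bad contribute $\tilde O(\gamma\operatorname{tr}(T^2W))$ in expectation. Pairs that are not far contribute $\tilde O(e^t/d')$. Pairs containing a bad set contribute $\tilde O(\langle f^{\rm bad}\rangle)$. By (5), (8) and Doob's inequality, w.h.p. for all $\chi$ and $t\le t_1$,
$$\|U(\chi\mathcal M_t)\|_2^2=\tilde O(\zeta e^{-c_0n/2}).\tag{10}$$

Put $\xi_\chi=U(\chi(f-1))$ and $\xi=U(f-1)$, so that $g=U^*T'\xi$. By (4) and (7),
$$\|\xi_\chi\|_2\le3\|\chi\|_\infty\int_0^t\|T'\xi\|_2\,ds+\|U(\chi\mathcal M)\|_2,\qquad \|T'\xi\|_2\le\|\Pi_{\le L}(f-1)\|_2+\lambda'^L\|\xi\|_2 .$$
Since $n\lambda'^L\to0$, we can take first $\chi=1$ and then general $\chi$ to get
$$\|\xi_\chi\|_2^2=\tilde O\big(\zeta^2+\zeta e^{-c_0n/2}\big)=\tilde O(\zeta e^{-\sqrt n}).\tag{11}$$

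Let $\chi$ have level $j$ and put $X_\chi=\langle\chi(f-1)\rangle$. We have $\langle\chi fg\rangle=\lambda_jX_\chi+\langle\xi_\chi\,T'\xi\rangle$, so
$$dX_\chi=-\lambda_jX_\chi\,dt+\tilde O(\zeta e^{-\sqrt n})\,dt+d\langle\chi\mathcal M\rangle.\tag{12}$$
The last term has variation rate $\gamma\langle f(T(\chi f))^2\rangle\le27\gamma\|\chi\|_\infty^2$. So w.h.p. it is at most $\sqrt\gamma\,n^{O(L)}$ for all $\chi$ and $t$. As $-\lambda_j\le\lambda$, solving (12) gives $|X_\chi|\le n^{O(L)}\zeta$. Thus (G2) does not fail.

### 2.4 Dynamic concentration of $g$

By (4), $g=T\mathcal M-\int_0^tT(fg)\,ds$. A selection $Z$ that does not make $A$ bad changes $T\mathcal M(A)$ by at most $3(1-\lambda)^{n^{0.6}}$. The jump sizes, weighted by their rates, sum to at most $9$. The selections that would make $A$ bad have exponentially small total rate. Freedman's inequality therefore gives, w.h.p. everywhere,
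$$|g|\le e^{-n^{0.55}}+2\cdot1_{\rm bad}+\int_0^tT(f|g|)\,ds .$$

Iterate this $r=\lceil C\log n\rceil$ times. Terms containing $Tf^{\rm bad}$ are exponentially small by (8). By (6), the remainder is at most
$$(3n)^r\sup_sT^r(f_s|g_s|)\le2(3n)^r\sup_s\langle f_s|g_s|\rangle.$$
Now (7) and (11) give
$$|g(A)|=\tilde O(e^{-\sqrt n})\qquad\text{if $A$ is not bad}.\tag{13}$$
So w.h.p. the good event holds up to $t_1$.

### 2.5 The law of the first level

Let $y_t(A)$ be $\int_0^tg_s(A)\,ds$, omitting the times $s\le t_1$ at which $A$ is bad. By (13), $\|y_{t_1}\|_\infty=\tilde O(e^{-\sqrt n})$. The omitted part is at most $2n$ and is supported on an exponentially small fraction of $\Omega$. Since $\Pi_1g=-\lambda\Pi_1f$, equation (12) gives
$$\Pi_1y_{t_1}=-\sqrt\gamma\,e^{\lambda t_1}\big(Y+\tilde O(e^{-\sqrt n})\big),\qquad Y=\gamma^{-1/2}\int_0^{t_1}e^{-\lambda t}\,\Pi_1d\mathcal M .$$

For $\chi,\chi'$ of level 1 we have $T(\chi f)=-\lambda\chi+U^*T'\xi_\chi$. By (7), (11) and (G2), the covariation rate of $\langle\chi\mathcal M\rangle$ and $\langle\chi'\mathcal M\rangle$ is $\gamma(\lambda^2 1_{\chi=\chi'}+\tilde O(e^{-\sqrt n}))$. The jumps of $Y$ are exponentially small.

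Now use Lindeberg's argument: add to the running integral an independent Gaussian with the remaining variance, and apply Itô's formula. This shows that $\mathbb EF(Y)=\mathbb EF(G)+o(1)$ whenever the first three derivatives of $F$ are $n^{O(1)}$. Here $G$ is Gaussian with covariance $\lambda/2$ times the identity.

Define $u$ by $\Pi_1y_{t_1}=-e^{-\sqrt n}x$. Our choice of $t^*$ makes $G$ correspond to a centred standard Gaussian $u$. Such a vector is w.h.p. typical after sorting, even after any perturbation of size $n^{-4}$. Hence, after relabelling $[n]$, our $u$ is w.h.p. typical.

### 2.6 From time $t_1$ onward

**Lemma 4.** *W.h.p., for all $t\in[t_1,t^*+n^{1/3}]$, the quantities $\|T(f-e^{-y})\|_1$, $|\langle f-e^{-y}\rangle|$ and $|\langle(f-e^{-y})1_{\mathcal A_1}\rangle|$ are at most $e^{-n^{0.55}}$.*

*Proof.* The interval has length $O(\sqrt n)$. On it, $f\le e^{C\sqrt n}f_{t_1}$ and $y\ge-C\sqrt n$.

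Let $F=fe^y$, frozen at $A$ once $y(A)$ reaches $n^{0.6}$. Put $\Lambda=e^{n^{0.6}}$, so that $UF\le\Lambda^3$. By (4) and (8), $F$ is a martingale apart from a drift of exponentially small $L^1$ norm. For fixed $h$ with $|h|\le1$, the jumps and the variation of $\langle hF\rangle$ are at most $\gamma\Lambda^{C}$. Hence $|\langle h(F-1)\rangle|\le e^{-cn}$ at all times, with probability $1-\exp(-e^{cn})$.

Put $J=n^{0.7}$, $\bar y=\Pi_{\le J}\int_0^tg$ and $h=\exp(-\max(\bar y,-C\sqrt n))$. We have $\int g-\bar y=U^*h'$ with $\|h'\|_2\le\lambda'^J\Lambda$. So $\langle(1+F)|y-\bar y|\rangle\le e^{-n^{0.65}}$. At unfrozen sets $f=Fe^{-y}$, and at frozen sets both sides are at most $Fe^{C\sqrt n}/\Lambda$. Therefore
$$\|f-e^{-y}-(F-1)h\|_1\le\Lambda^{-1/2}.$$

As $\bar y$ lies in a space of dimension at most $e^{n^{0.75}}$, the possible functions $h$ have an $e^{-n}$-net of size $\exp(e^{n^{0.8}})$. A union bound shows that $\Pi_{\le J}((F-1)h)$ is exponentially small. The higher levels contribute at most $\lambda'^J\Lambda^4$ to $\|T((F-1)h)\|_2$. This gives all three bounds. ∎

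Put $s=t-t^*$ and $\tilde\rho=e^{-s-y}$. Then
$$\partial_s\tilde\rho=-e^s\tilde\rho\,T\tilde\rho-\tilde\rho\,T(f-e^{-y}).$$
Let $\rho$ solve (3), that is, $\partial_s\rho=-e^s\rho T\rho$, with the same initial value. Theorem 3 applies to $\rho$.

The flow (3) does not increase $L^1$ distances. To see this, let $h=\tilde\rho-\rho$ and $\bar\rho=(\tilde\rho+\rho)/2$. Then $\tilde\rho T\tilde\rho-\rho T\rho=hT\bar\rho+\bar\rho Th$, and $\langle|h|T\bar\rho\rangle\ge\langle\bar\rho|Th|\rangle$. Lemma 4 therefore gives $\|\tilde\rho-\rho\|_1\le e^{-n^{0.54}}$. At the time provided by Theorem 3, we have w.h.p.
$$|V_t|=Ne^{-t^*+O(n^{1/3})},\qquad|V_t\setminus\mathcal A_1|\le2\beta|V_t| .$$

From now on, $|V\cap\mathcal A_1|-|V\setminus\mathcal A_1|$ is a submartingale. A disjoint pair with one member in $\mathcal A_1$ makes cancelling contributions to its drift, and every other disjoint pair contributes positively. This submartingale starts above $(1-4\beta)|V_t|$ and never exceeds $|V_t|$. So with probability at least $1-4\sqrt\beta$ we have $|\mathcal I_k\cap\mathcal A_1|\ge(1-\sqrt\beta)|V_t|$. Since $\mathcal I_k\subseteq V_t$ and $\beta$ is arbitrary, Theorem 2 follows. ∎

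## 3 Proof of Theorem 3

In this section *negligible* means $n^{-\omega(1)}$. Put
$$\zeta=e^{\lambda t},\qquad y=\phi-t,\qquad D=\partial_t\phi=e^tT\rho,\qquad M=n^{1/6},\qquad K=n^{1/100}.$$
Because $\rho$ decreases in time,
$$D_t\le e\,(\phi_t-\phi_{t-1}).\tag{14}$$

Initially $\partial_ty=-Ty+O(\|y\|_\infty^2)$. Let $C_1$ be a large constant. By (1) and Duhamel's formula, while $\zeta\le n^{-C_1}$, the function $y$ differs from the solution of the linear equation by at most $n^C\zeta(\zeta+e^{-\sqrt n/2})$. So at the time $t_0$ when $\zeta=n^{-C_1}$ we have $y=-\zeta x+O(n^{-20}\zeta)$. We start there. From then on $\rho\le n^C$.

### 3.1 Swaps, paths and tilts

A *swap* is a pair $e=\{S+i,S+j\}$ of $k$-sets with $i<j$. It has *core* $S$ and *type* $\{i,j\}$. Passing from $S+j$ to $S+i$ is a move *up*. A type is *generic* if it does not contain 1. We fix the type $O=\{o,o+1\}$, where $o=\lfloor n/2\rfloor$. Put
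$$\nabla F(e)=\frac{F(S+j)-F(S+i)}{x(S+i)-x(S+j)},\qquad\psi=\nabla\phi .$$

Write $e'\sim e$ if the two swaps have the same type and disjoint cores. There are $\lambda d$ such $e'$. Cancelling the common neighbours of the ends of $e$ gives
$$\partial_t\psi(e)=\nabla D(e)=\frac1d\sum_{e'\sim e}\omega(e')\psi(e'),\tag{15}$$
where $\omega$ is the logarithmic mean of $e^t\rho$ at the two ends. At time $t_0$ we have $\psi=\zeta(1+O(n^{-16}))$. Hence $\psi$ and $\nabla D$ stay positive.

Changing $\phi$ by $a$ at one end changes $\log\omega$ by at most $|a|$. The change is $-(\frac12+o(1))a$ if both $a$ and the difference of $\phi$ across the swap are $o(1)$.

Define the *heights* $H_a(A)=|A\cap[a]|-pa$ for $1\le a<n$. Put $s_a=\sqrt{\min(a,n-a)}$ and $\|H\|_*=\max_a|H_a|/s_a$. If $\sum w_i=0$, then $w(A)=\sum_aH_a(A)(w_a-w_{a+1})$.

Let $b_i=\exp(\log^{0.8}(en/i^*))$, which is $n^{o(1)}$, and let $b_P=\max_{i\in P}b_i$. Summing over dyadic ranges of $a^*$, (2) gives for every fixed $r$
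$$\sum_as_ab_a^r(u_a-u_{a+1})=O(\sqrt n).\tag{16}$$

We work in $\mathcal T=\{A:\|H(A)\|_*\le M\}$. By Hoeffding's inequality, all but an $e^{-cM^2}$ fraction of the neighbours of a set in $\mathcal T$ have $\|H\|_*\le M/2$. We will always have $t=o(M^2)$, so the other neighbours can be ignored. Estimates of gradients are meant to include sets with $|H_a|\le Ms_a+10$. Such a set is joined to $\mathcal T$ by swaps of total $x$-length $O(\sqrt{\log n/n})$, so estimates of values extend to it too.

A *weight* is a non-increasing vector $w$ with $\sum w_i=0$ whose Euclidean norm $m$ satisfies $c\le m\le M$ and
$$w_a-w_{a+1}\le Cb_am(u_a-u_{a+1})/\sqrt n.$$
Then $|w_i|\le Cb_i^2m/\sqrt n\le n^{-0.3}$. For $A\in\mathcal T$, let $\bar w$ be the mean of $w$ outside $A$. By (16),
$$\sum_{i\notin A}(w_i-\bar w)^2=(1-p)m^2(1+O(n^{-0.3})).\tag{17}$$

**Lemma 5.** *Let $A,A'\in\mathcal T$ agree on $1$, contain $o$ and omit $o+1$. Let $F$ increase under moves up. There is a path from $A$ to $A'$, by swaps of consecutive elements of $[n]\setminus\{1,o,o+1\}$, with these properties. It crosses position $a$ exactly $|H_a(A)-H_a(A')|$ times, and its heights lie between those of $A$ and $A'$. It first keeps $F$ within one step of $F(A)$, and is then monotone.*

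*If the increments of a function $G$ along the path satisfy $\delta G_j=h_j(1+O(\kappa_j))\,\delta F_j$ with $h_j>0$, then for some $h\in[\min h_j,\max h_j]$,*
$$G(A')-G(A)=h\,(F(A')-F(A))+O\Big(\max h_j\Big[\sum\kappa_j|\delta F_j|+\max|\delta F_j|\big(1+\sum|\delta\log h_j|\big)\Big]\Big).$$

*Proof.* The required moves up and down occur in disjoint intervals of $[n]$, so they can be interleaved freely. Move up when $F\le F(A)$ and down otherwise, until one kind is exhausted. Sum by parts on this first portion. On the rest, all $\delta F_j$ have the same sign. ∎

The condition on $o$ and $o+1$ can be arranged by two swaps, which do not affect our estimates. We will always take $h_j$ from the swap of type $O$ at the current set.

A *random neighbour* $B$ of $A$ is chosen with probability proportional to $\rho(B)$.

**Lemma 6.** *Let $w$ be a weight and $B$ a random neighbour of $A\in\mathcal T$. Suppose there is $h\ge0$ such that, for all $i,j\ge2$,*
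$$\phi(B)-\phi(B-j+i)=(w_i-w_j)\big(h(B)(1+O(\kappa))+O(\kappa')\big)=O(\kappa),\qquad h(B-j+i)=h(B)(1+O(\kappa)).$$
*We allow exceptions that have negligible total mass, also after a swap. Then for generic swaps at $A$,*
$$\frac{D(A)-D(A-j+i)}{(w_i-w_j)D(A)}=\frac{\mathbb Ew(B)+\lambda w(A)}{(1-2p)m^2}\big(1+O(\kappa+n^{-0.3})\big)+O(\kappa'+n^{-0.3}).$$

*Proof.* Generic swaps change $\rho$ and $\rho h$ by factors $1+O(\kappa)$. Under either weighting, two given elements outside $A\cup\{1\}$ are therefore present independently with probability $\lambda$, to this accuracy. Up to the stated errors, the left side equals $\lambda\mathbb Eh$, by (15). Likewise
$$\mathbb P(i\in B)-\mathbb P(j\in B)=\lambda(1-\lambda)(w_i-w_j)\mathbb Eh .$$
Multiply by $w_i-w_j$ and sum over $i,j\notin A\cup\{1\}$. By (17) this gives $\mathbb Ew(B)+\lambda w(A)=(1-2p)m^2\lambda\mathbb Eh$, with the same errors. ∎

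**Lemma 7.** *Let $w$ be a weight with $n^{0.004}\le m=o(M)$. Let $\sigma\asymp m^2$, and let $A\in\mathcal T$ have $0\le w(A)=O(m^2)$. Let $\mathbb Q$ be the product measure on subsets $B$ of $[n]\setminus A$ with odds proportional to $e^{\vartheta w_i}$, chosen so that $|B|$ has mean $k$ and $w(B)$ has mean $\sigma$.*

(a) *We have $\mathbb Q(i\in B)=\lambda+O(n^{-0.3})$ and $\lambda\vartheta=\dfrac{\sigma+\lambda w(A)}{(1-2p)m^2}(1+O(n^{-0.3}))$.*

(b) *For intervals $I$ of length at most $1$ within $n^{0.001}$ of $\sigma$,*
$$\mathbb Q(|B|=k,\ w(B)\in I)=q\,(|I|+O(n^{-0.005})),\qquad q\asymp1/(m\sqrt n).$$
*This holds with the same $q$ after conditioning on $O(1)$ coordinates. At least an $e^{-Cm^2}$ fraction of the neighbours of $A$ have $w(B)\in[\sigma,\sigma+1]$.*

(c) *Let $L\le\ell\le n^{0.0005}$. Suppose that on $\mathcal T$ we have $\rho\le e^{-n/2}$ where $w\le\sigma-\ell$, and $\rho\ge n^{-C}$ where $\sigma+\ell\le w\le\sigma+\ell+1$. Then, apart from a negligible part, a random neighbour has density at most $e^{C\ell}$ with respect to $\mathbb Q$ and satisfies $w(B)=\sigma+O(\ell)$.*

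*Proof.* For (a), expand the marginals to first order and use (17).

For (b), consider the characteristic function of $(|B|,w(B))$ at $(s,s')\in[-\pi,\pi]\times[-n^{0.3},n^{0.3}]$. Its modulus is at most $\exp(-c(ns^2+m^2s'^2))$. Where $ns^2+m^2s'^2\le L$, it is Gaussian up to a factor $1+O(n^{-0.4})$. Apply Fourier inversion to Selberg's majorant and minorant of $1_I$ [12]. These have transforms supported in $[-n^{0.3},n^{0.3}]$ and are at $L^1$ distance $O(n^{-0.3})$ from $1_I$. The last claim follows by undoing the tilt.

For (c), the density is proportional to $1_{|B|=k}\,\rho(B)e^{-\vartheta(w(B)-\sigma)}$, and (b) bounds the normalising constant below by $e^{-C\ell}$. ∎

### 3.2 From time $t_0$ to time $K$: forming a front

**Lemma 8.** *Let $t\le K$, let $e$ be a swap in $\mathcal T$, and let $\pi=(i\,j)$ be a transposition. Up to additive errors $O(e^{-K/2})$,*
$$\nabla D(\pi e)=\exp(\pm n^{-0.27}|u_i-u_j|)\,\nabla D(e),\qquad\nabla D\le C\sqrt K\,D .$$
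*The first estimate also holds for $\psi$.*

*Proof.* We begin with the linear range. Let $X\ge K^{1/40}$ and $\mathcal T_X=\{A\in\mathcal T:|x(A)|\le X\}$. All but a negligible fraction of the neighbours of $A$ satisfy
$$|x(B)+\lambda x(A)|\le K^{1/40}/2 .\tag{18}$$
So those of $A\in\mathcal T_X$ lie in $\mathcal T_{0.9X}$.

Suppose we know that the bound $\psi\le2\zeta$ on $\mathcal T_X$ forces $y$ to oscillate by $O(\zeta X)$ on $\mathcal T_{0.9X}$. Then $\partial_ty=e^{-y+O(\zeta X)}-1$ there, and (15) gives
$$y=O(\zeta X)\ \text{ on }\mathcal T_{0.9X},\qquad\psi=\zeta(1+O(\zeta X)+o(1))\ \text{ on }\mathcal T_X.\tag{19}$$
By continuity, (19) holds while $\zeta X$ is below a small constant. For $X=CM$ the supposition follows from (16). Thus $\psi\asymp\nabla D\asymp\zeta$ on $\mathcal T$ until $\zeta=c/M$, and afterwards $\psi\ge c/M$.

Now assume that up to time $t$, all swaps in $\mathcal T$ with $\phi\le4K$ satisfy
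$$\psi\le K^2,\qquad|\log(\psi(\pi e)/\psi(e))|\le n^{-0.28}|u_i-u_j| .$$
Neighbours with $\phi\ge3K$ contribute at most $e^{-2K}$ to $D$. For the remaining terms of (15), $\pi$ changes $\log\omega$ by $O(K^2|u_i-u_j|/\sqrt n)$. This gives the first estimate of the lemma.

If $D(A)\ge e^{-K}$, Hoeffding's inequality gives $\mathbb Ex(B)+\lambda x(A)\le C\sqrt K$. Lemma 6 with $w=u/\sqrt n$ then gives the second estimate.

Where $\phi\le4K$, integration and (14) now give $\psi,\nabla D\le CK^{3/2}$, and so $\nabla D/\psi\le K^2M$. Consider a swap at which $|\log(\psi(\pi e)/\psi(e))|$ is largest. By (15), this quantity grows at rate at most $CK^2M\cdot K^2|u_i-u_j|/\sqrt n$. Its total growth is $O(K^5n^{-1/3}|u_i-u_j|)$. Both assumptions therefore persist. ∎

Let $t_-$ be the time when $\zeta=K^{-1/20}$, and split $\phi=\phi^-+\Phi$ with $\phi^-=\phi_{t_-}$.

**Lemma 9.** *On $\mathcal T$ we have $\phi^-\ge cK^{1.05}$ where $x\le-K^{0.4}$. Where $x\ge K^{0.4}$ we have $|\phi^-|\le C\log n$ and $\nabla\phi^-\le C/x$.*

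*Proof.* Let $t\le t_-$ and $z=\zeta x$. By Lemmas 5 and 8, the supposition before (19) holds for every $X\ge K^{1/40}$. Comparing with a set of small $|x|$, we get $y=-z+O(z^2)+o(1)$ for $|z|\le z_0$, where $z_0$ is a small constant.

By (18), neighbours have $z(B)=-\lambda z(A)+o(1)$. Also $\partial_ty=D-1$, $D=Te^{-y}$ and $\partial_tz=\lambda z$. By continuity in time, $y\le-c$ and $D\le1-c$ for $z\ge z_0$, while $y\ge c$ and $D\ge1+c$ for $z\le-z_0$.

Integrating in time and passing to neighbours now gives, in turn:

* $e^{-y}\ge cz^c$ for $z\ge z_0$;
* $y\ge c|z|^c-C$ for $z\le-z_0$;
* $D\le Ce^{-cz^c}$, up to a negligible term, and so $e^{-y}\asymp z^{1/\lambda}$, for $z\ge z_0$;
* $y\ge c|z|^{1/\lambda}-C$ for $z\le-z_0$.

As $1/\lambda\ge3$, the bounds on $\phi^-$ follow.

Let $\Psi(Z)$ be the supremum of $\psi/\zeta$ over $t\le t_-$ and $|z|\le Z$. Then $\Psi(z_0)\le2$. For $Z\ge z_0$, (15) gives $\Psi(Z)\le C(1+Z)^{1/\lambda}\Psi(Z/2)$. Hence $\Psi(Z)\le\exp(C\log^2(2+Z))$. For $x>0$, (15) now gives $\nabla D\le C\zeta\Psi(z)e^{-cz^c}$ up to a negligible term. Its integral over time is $O(1/x)$. ∎

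From here on, put $\varepsilon=10^{-5}$ and $\ell_0=n^\varepsilon$.

**Lemma 10.** *At time $K$ there is a set in $\mathcal T$ with $\Phi=1+o(1)$, and its position $x_K$ satisfies $x_K\asymp\sqrt K$. Define $\mu$ by $x_K=(1-p)(1-2p)\mu\sum u_i^2/n$. Then every swap in $\mathcal T$ with $\Phi\le n^2$ satisfies*
$$\nabla\Phi=\mu\Phi\,(1+O(n^{-0.005}))+O(e^{-\ell_0}).$$

*Proof.* Let $t_-\le t\le K$ and $x(A)\ge K^{0.45}$. By Lemma 9, neighbours with $x(B)\le-K^{0.4}$ can be ignored. Hence $D(A)\le n^Ce^{t-cx(A)^2}+e^{-2K}$. Lemma 6 gives $\nabla D\ge cx(A)D$ whenever $D(A)\ge e^{-K}$.

By Lemmas 5 and 8, as long as $\Phi\ge e^{-K/4}$, the value of $\log\Phi$ is within $O(n^{-0.08})$ of a function of $x$. This function decreases at a rate between $cx$ and $C\sqrt K$.

Let $t\ge K^{0.95}$. The bound on $D$ shows that $\Phi<1$ where $x\ge C\sqrt t$. Suppose $\Phi(A)\le1$ at a set with $x(A)\sim c\sqrt t$, for a small $c$. Then $\rho\ge n^{-C}$ at larger $x$, and Lemma 7(b) gives $D(A)\ge e^{t/2}$. This contradicts (14). So $\Phi$ passes through $1$ at a position $x_t\asymp\sqrt t$. Sets with $x<K^{0.45}$ have $\Phi\ge n^2$, by monotonicity under moves up.

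Apply Lemma 7(c) with $w=x_tu/\sqrt n$ and $\ell=L^2$, and then Lemma 6. For $x(A)\asymp x_t$ this gives
$$\frac{\nabla D}D=\frac{x_t+\lambda x(A)}{(1-2p)\sum u_i^2/n}\,(1+O(n^{-0.005})).$$
If $\Phi_K(A)\le n^2$, then all but $e^{-2\ell_0}$ of it accrues at times when both $x_t$ and $x(A)$ are $x_K+O(\ell_0/\sqrt K)$. Integrating, and using $1+\lambda=1/(1-p)$, proves the lemma. ∎

### 3.3 Windows

We divide the time after $K$ into *windows*. Put $\delta=n^{-30\varepsilon}$ and $\theta=1/\log\log n$. Each window has a number $\mu$, a weight $w$ with $w_1=w_2$, and a *lead* $\Delta>0$. Let $w^+$ be $w$ with $\Delta$ added to its first coordinate. Define $R_P$ for $P=\{i,j\}$ by
$$w_i^+-w_j^+=\mu R_P(u_i-u_j)/\sqrt n,\qquad\text{normalised so that }R_O=1 .$$
With $m$ the norm of $w$, put
$$\sigma=(1-p)(1-2p)m^2,\qquad\eta=\theta/(Mm),\qquad H^*_a=(1-p)(1-2p)\sum_{i\le a}w_i .$$

A window is *ordinary* if $\Delta<n^{-10\varepsilon}$, and then its length is $\ell=\ell_0$. Otherwise it is the *last* window, and $\ell=n^{11\varepsilon}$. In the last window we make no claims about types containing 1.

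For each type $P$, fix an involution $\pi_P$ exchanging $O\setminus P$ with $P\setminus O$. Put $\tau_P=b_P^5\eta\ell$ if $P$ is generic, and $\tau_P=n^{-8\varepsilon}$ otherwise. We maintain three conditions.

* **(W1)** $K^{0.45}\le m\le\theta M$ and $R_{\{1,2\}}\ge1/2$. For generic $P$,
$$|\log R_P|\le\min\{\log b_P,\ b_P^3\theta^{3/2}m/M\}.$$
* **(W2)** At the start of the window, some $A\in\mathcal T$ has $\Phi(A)\in[\frac12,2]$ and $|w(A)-\sigma|\le1$. Also $\Phi\le m^2e^{-\ell_0/3}$ on the sets of $\mathcal T$ with $w\ge\sigma+\ell_0/2$.
* **(W3)** For swaps $e$ of type $O$ in $\mathcal T$ with $\Phi\le n^2$, up to an additive error $e^{-\ell_0/5}$,
$$\nabla\Phi(e)=e^{\pm\delta}\mu\Phi,\qquad\nabla\Phi(\pi_Pe)=e^{\pm\tau_P}R_P\nabla\Phi(e),\qquad\nabla\Phi((i\,j)e)=e^{\pm\eta\sqrt\ell\,|u_i-u_j|}\nabla\Phi(e),$$
where $i,j\notin O\cup\{1\}$ in the last relation.

At the start of a window, (W3) is required with $\ell=\ell_0$ and all tolerances halved. By Lemmas 8 and 10, the conditions hold at time $K$ with all $R_P=1$.

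From (W1) and (16) we get $\mu\asymp m$, $m/\sqrt n\le\theta\eta$ and $|w(A)-\mu x(A)|=o(m^2)$ on $\mathcal T$. Call $\{A\in\mathcal T:|w(A)-\sigma|\le3\ell\}$ the *slab*. On the slab $x\asymp m$, so $\nabla\phi^-=O(1/m)$ by Lemma 9. Call $\{A:\|H(A)-H^*\|_*\le\ell^2\}$ the *tube*. It lies in $\mathcal T$, and its centre $H^*$ corresponds to the value $\sigma$ of $w$.

Fix a set $A_0\not\ni1$ in the tube with $w(A_0)=\sigma+\ell+o(1)$. The window ends when $\Phi(A_0)=1$. The last window may end earlier, as described next.

### 3.4 Inside a window

Assume (W3) up to the present time. We derive its consequences and then improve it, so that it persists by continuity.

**Flatness.** A *front set* is a set of $\mathcal T$ with $e^{-L}\le\Phi\le n$. Let $A,A'$ be front sets that agree on 1 and satisfy $\|H(A)-H(A')\|_*\le r$, where $r\ge1$. Then
$$\log\Phi(A)+w(A)=\log\Phi(A')+w(A')+O(\theta\ell r/M+\delta L).\tag{20}$$
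To see this, use Lemma 5 with $F=-\log\Phi$, $G=w$ and $h_j=\mu\Phi/\nabla\Phi=e^{\pm\delta}$. By (16), the first error term there is $O(\eta\ell mr)=O(\theta\ell r/M)$. The second is at most $n^{o(1)}\eta\sqrt\ell\,mr$, which is smaller. If $A'$ is not a front set, stopping the path when it leaves the front gives the corresponding one-sided bound.

In particular there are *clocks* $\sigma_0(t)$ and $\sigma_1(t)$ such that front sets in the tube satisfy
$$\Phi(A)=\exp\big(\sigma+\sigma_i-w(A)+O(\delta L)\big),\qquad i=1_{1\in A}.$$
The clocks start at $o(\ell)$ and increase, up to this error. The window ends at $\sigma_0=\ell+o(1)$. In an ordinary window $\sigma_0-\sigma_1=o(1)$, by (W3). We end the last window early if $\sigma_0-\sigma_1$ reaches a large constant $\Delta_*=\Delta_*(\beta)$.

All front sets thus have $w=\sigma+\sigma_0+o(\ell)$. By Lemma 7(b) they have $D\ge e^{t-Cm^2}$. So (14) gives $t\le Cm^2$, and every window does end.

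**Lemma 11.** *Let $B$ be a random neighbour of a set $A$ in the slab, and let $v$ be a fixed vector. Except with negligible probability, $e^{-L/2}\le\Phi(B)\le L$ and*
$$\|H(B)-H^*+\lambda(H(A)-H^*)\|_*\le C\ell,\qquad\Big|\sum_{i\notin A}v_i(1_{i\in B}-\lambda)\Big|\le\ell\|v\|_2+Cn^{-0.3}\|v\|_1 ,$$
*where the norms of $v$ are unnormalised. The following statements hold with errors $\delta n^{o(1)}$ in probabilities.*

*Conditional on the membership in $B$ of any $O(1)$ given elements, $\Phi(B)$ has the Gamma law of shape $1/\lambda$. Given elements of $[n]\setminus(A\cup\{1\})$ belong to $B$ independently with probability $\lambda$. If $1\notin A$, the odds that $1\in B$ are $\frac\lambda{1-\lambda}e^{\Delta'/\lambda}$. Here $\Delta'=o(1)$ in an ordinary window, and $\Delta'=\sigma_0-\sigma_1$ if $A$ is in the tube.*

*Proof.* By (20), Lemma 7(c) applies with $3\ell$ in place of $\ell$. Also $\lambda\vartheta=1+O(n^{-0.005})$. Expanding the marginals shows that the $\mathbb Q$-mean of $H(B)$ is within $O(1)$ of $(1+\lambda)H^*-\lambda H(A)$ in the norm $\|\cdot\|_*$. By Hoeffding's inequality, the two displayed bounds fail with $\mathbb Q$-probability $e^{-c\ell^2}$. This remains negligible after multiplication by $e^{C\ell}$.

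So $B$ lies in a ball of radius $C\ell$. On this ball $\phi^-$ varies by $O(\ell/m)$. By (20), its front sets have $\Phi=a_ie^{-w+O(\delta L)}$, where $a_i$ depends only on $i=1_{1\in B}$. By Lemma 7(b), the law of $(i,w(B))$ is the base law of $i$ times Lebesgue measure, weighted by $e^{-w/\lambda}\exp(-a_ie^{-w})$. Substituting $\Phi=a_ie^{-w}$ gives the Gamma law and its tail bounds, with total mass proportional to $a_i^{-1/\lambda}$. ∎

**A backward chain.** Let $t_*$ be the start of the window. We have
$$\psi_t=\nabla\phi^-+\nabla\Phi_{t_*}+\int_{t_*}^t\nabla D_s\,ds .$$
Normalising this identity and (15) defines a Markov chain on swaps of a fixed type, running backward in time.

From a *departure* $(e,s)$ it jumps to an *arrival* $(e',s)$, where $e'\sim e$ is chosen with probability proportional to $\omega\psi(e')$. From an arrival $(e,t)$ it *escapes* with probability $\nabla\phi^-(e)/\psi_t(e)$ and *stops* with probability $\nabla\Phi_{t_*}(e)/\psi_t(e)$. Otherwise it departs at a time $s<t$ with density $\nabla D_s(e)/\psi_t(e)$.

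Let $(e_j,t_j)$ be the arrivals of the chain started at the departure $(e,s)$. Expanding (15) as a sum over paths gives, for every permutation $\pi$,
$$\frac{\nabla D_s(\pi e)}{\nabla D_s(e)}=\mathbb E\Big[Y\exp\sum_jV_j\Big],\qquad V_j=\log\frac{\omega_{t_j}(\pi e_j)}{\omega_{t_j}(e_j)} .\tag{21}$$
Here $Y$ is the ratio of the values at $\pi e_j$ and $e_j$, for the last arrival, of $\nabla\phi^-$ after an escape and of $\nabla\Phi_{t_*}$ after a stop.

Start the chain in the slab. Near the front, $\psi=(1+o(1))\mu R_P\Phi+O(1/m)$ for type $P$. So Lemma 11 has the following consequences.

* At an arrival, $\Phi$ is asymptotically Gamma of shape $1+1/\lambda$. The escape probability per jump is $O(1/(R_Pm^2))$.
* A wait multiplies $\Phi$ by an asymptotically uniform number in $[0,1]$. Except with negligible probability, all later departures are front sets.
* The distance from $H^*$ after $j$ jumps is $O(\lambda^jM+\ell)$. So the chain enters the tube within $O(\log n)$ jumps and stays there.
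* In the tube, each wait lowers the relevant clock by an asymptotically exponential amount of mean 1. Hence a window contains $O(\ell)$ jumps, except with negligible probability.

These statements hold for the types of both $e$ and $\pi e$. So the exceptional paths contribute negligibly to both sides of (21), and we discard them.

**Improving (W3).** We claim that for swaps $e$ of type $O$ in the slab,
$$\frac{\nabla D(e)}{\mu D}=1+O(n^{-0.005}),\qquad\frac{\nabla D(\pi_Pe)}{\nabla D(e)}=R_Pe^{\pm0.6\tau_P},\qquad\frac{\nabla D((i\,j)e)}{\nabla D(e)}=e^{\pm0.45\eta\sqrt\ell\,|u_i-u_j|}.\tag{22}$$

The first relation is Lemma 6. Take $h=\nabla\Phi/\mu$ at a nearby swap of type $O$, with $\kappa=n^{-0.1}$ and $\kappa'=n^{o(1)}/m^2$, and use $\mathbb Ew(B)=\sigma+O(\ell)$.

For the second, use (21). Let $P$ be generic. Then $\sum|V_j|=o(1)$ and
$$\mathbb E\sum|V_j|=O(\ell b_P^2m/\sqrt n)=o(\tau_P).$$
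An escape has probability $O(\ell/m^2)$, and then $Y=1+O(n^{-0.26})$ by Lemma 8. By (W1), escapes change the ratio by a relative amount
$$O\big(\ell m^{-2}\cdot b_P^4\theta^{3/2}m/M\big)=o(\tau_P).$$
After a stop, $Y=R_Pe^{\pm\tau_P/2}$. If $1\in P$, the two error terms are at most $n^{-9\varepsilon+o(1)}=o(\tau_P)$, and the same argument applies.

For the third relation we may assume that the core of $e$ contains $j$ but not $i$. The transposition then fixes the next arrival unless its core contains $i$. That event has probability at most $\lambda+o(1)<0.4$. When it occurs, $\log\omega$ changes by at most $n^{o(1)}\eta|u_i-u_j|$, and $\log\nabla\Phi$ changes by at most $\eta\sqrt\ell\,|u_i-u_j|$. The part $\nabla\phi^-$ contributes $O(n^{-0.27}m^{-2}|u_i-u_j|)$, by Lemma 8. This proves (22).

Next, move a set down until $\Phi\approx1$, where $D=O(1)$ by (14). By (22), for $0\le r\le\ell$,
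$$D(A)\le e^{-r+o(\ell)}\qquad\text{if }w(A)\ge\sigma+\sigma_0+r .\tag{23}$$
Every set with $\Phi\le n^2$ is either in the slab or has $D\le e^{-\ell/2}$. Integrating (22) from $t_*$ therefore gives (W3) with strictly smaller tolerances. So (W3) holds throughout the window.

### 3.5 Passing to the next window

Consider an ordinary window. The tolerances have grown during it, and we recover them by showing that the chain forgets its starting point.

**Lemma 12.** *For each $P$ there is $R_P'$ such that $\nabla D(\pi_Pe)/\nabla D(e)=R_P'(1+o(\tau_P))$ for all swaps of type $O$ in the slab, at all times with $\sigma_0\ge\ell/3$.*

*Proof.* We saw that the $V_j$ and the escapes change (21) by a relative amount $o(\tau_P)$. So it suffices to couple two such chains so that, except with negligible probability, they meet before stopping unless one escapes.

By (20), the $j$-th wait lowers the clock by $O(\theta\ell\lambda^j+L)$. Thus both chains reach the tube having used only $o(\ell)$ of the clock.

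Suppose they have arrivals $(e_0,t)$ and $(\tilde e_0,\tilde t)$ in the tube, with $\Phi\in[\frac12,2]$ and clocks differing by at most 1. We show that they can meet after $J=\lceil10\log n\rceil$ further jumps with probability at least $c$. A path of the first chain has density
$$\frac{\psi_{t_J}(e_J)}{\psi_t(e_0)}\prod_{j=1}^J\frac{\omega_{t_j}(e_j)}d .\tag{24}$$
With probability at least $c$ it has $t_1<\min(t,\tilde t)$.

Let the cores of $e_0$ and $\tilde e_0$ be $S$ and $\tilde S$. Let $\pi_1$ be the product of the transpositions that match $S\setminus\tilde S$ with $\tilde S\setminus S$ in increasing order. Put $\tilde e_j=\pi_je_j$, and let $\pi_{j+1}$ consist of the transpositions of $\pi_j$ that move $e_j$. Keeping the same times, this maps paths of the first chain injectively to paths of the second. Each transposition survives a jump with probability less than $1/2$, so $\tilde e_J=e_J$ with probability $1-o(1)$.

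At most $3\ell^2s_a$ transpositions cross position $a$. Hence $v=w\circ\pi_j-w$ has $\|v\|_1=O(\ell^2m)$ and $\|v\|_2^2=O(n^{-0.3}\ell^2m)$. Lemma 11 gives
$$w(\tilde e_j)-w(e_j)=-\lambda\big(w(\tilde e_{j-1})-w(e_{j-1})\big)+O(n^{-0.05}),$$
where $w$ is evaluated on cores. The initial difference is $O(1)$. By (20), and since the lead is $O(n^{-10\varepsilon})$,
$$\Phi(\tilde e_j)=\Phi(e_j)\exp\big(O(\lambda^j+n^{-\varepsilon})\big).$$
The values of $\phi^-$ differ by $O(\ell^2/m)$. So the logarithm of the product in (24) changes by $O(1+\sum_j\Phi(e_j)(\lambda^j+n^{-\varepsilon}))$, which has bounded mean. Also $\psi_t(e_0)\asymp\psi_{\tilde t}(\tilde e_0)$. The two laws of $(e_J,t_J)$ therefore overlap in mass at least $c$.

In general, give the chain with the earlier time one more step, and run the other until its clock has caught up. The required configuration then occurs with probability at least $c$. Each attempt lowers the earlier clock by at most $O(L^2)$. After $L$ attempts the failure probability is negligible, and the stopping time $t_*$ has not been reached. ∎

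At the end of the window, sets with $\Phi\le n^2$ have $w\ge\sigma+\ell-o(\ell)$. By (W2) and (23), all but $n^Ce^{-\ell/3}$ of their $\Phi$ and $\nabla\Phi$ accrued after $\sigma_0=\ell/3$.

Define a new weight $w'$ and a new lead from the numbers $R'_P$ for consecutive types, keeping $\mu$ for the moment. Any other swap is a monotone path of consecutive swaps that stays within two swaps of its ends. So (W3) and Lemma 12 show that the resulting ratio for every type is $R_P'(1+o(\tau_P))$.

By (16), $w'(A)-w(A)=O(\theta\ell)$ on $\mathcal T$, and the squared norm changes by $o(\ell)$. Rescale $\mu$, $w'$ and the lead so that $w'(A_0)$ equals the new value of $\sigma$. The scale factor is $1+(1+o(1))\ell/\sigma$, so the new value is $\sigma+(2+o(1))\ell$.

Lemma 12 and (22) now give (W3) with halved tolerances, and (23) gives (W2). Moreover, $m^2$ has increased by $\Theta(\ell)$, the lead has changed by a factor $1+o(1)$, and $H^*$ has moved by $o(1)$ in norm. It remains to verify (W1).

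### 3.6 One element pulls ahead

Now run the chain back through all the ordinary windows, stopping only at time $K$. By Lemma 8, the terminal ratio in (21) is then always $1+O(n^{-0.26})$. We regard $w^+$, $\mu$ and $R_P$ as functions of time, and write $R_a=R_{\{a,a+1\}}$. For a chain of type $Q$ started at a departure in the slab, and a function $h$ of time, put
$$\mathcal G_Q[h]=\mathbb E\sum_jh(t_j).$$
If $\pi$ is a product of at most two transpositions taking $Q$ to $P$, then by (22) the left side of (21) is $(1+o(1))R_P/R_Q$.

Suppose that $P$ arises from $Q$ by replacing $j$ with $i<j$, and let $\pi=(i\,j)$. At an arrival whose core omits $i$, the transposition moves one end up. If the core contains $i$, it moves one end down. Accordingly, the corresponding term of $\sum V$ in (21) is
$$\pm\tfrac12(w_i^+-w_j^+)\big((1+o(1))\Phi+o(1)\big).$$
By Lemma 11, the minus sign has probability at most $\lambda+o(1)$, asymptotically independently of $\Phi$. Since $\frac12(1-2\lambda)(1+1/\lambda)\ge\frac23$, Jensen's inequality in (21) gives
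$$\log(R_P/R_Q)\ge\tfrac12\,\mathcal G_Q[w_i^+-w_j^+]-o(1).\tag{25}$$
Two applications show that $R_{a'}\le(1+o(1))R_a$ for $a<a'$. In particular $R_1\ge1-o(1)$.

For $Q=\{a,a+1\}$ and $2\le a<a'$, Jensen's inequality and this monotonicity also give
$$\log(R_a/R_{a'})\le C\,\mathcal G_Q[w_a-w_{a'+1}]+o(1)\le C(u_a-u_{a'+1})\,\mathcal G_Q[\mu R_a/\sqrt n]+o(1).\tag{26}$$

The next bound says that the other weights cannot grow much before the first blows up.

**Lemma 13.** *For $a\ge2$ and $Q=\{a,a+1\}$, we have $\mathcal G_Q[\mu R_a/\sqrt n]\le C/(u_1-u_a)$.*

*Proof.* Put $v=\frac12(w_1^+-w_{a+1})$ and $\Sigma=\mathcal G_Q[v]$, a function of the starting departure. By (25) with $P=\{1,a\}$,
$$v\ge\tfrac12\mu R_P(u_1-u_a)/\sqrt n\ge c\,e^{\Sigma}\mu R_a(u_1-u_a)/\sqrt n .$$
Let $\Sigma'$ be the value at the next departure, or $0$ if there is none. Then $\Sigma=v+\mathbb E\Sigma'$, and so
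$$(1+v)e^{-\Sigma}\le e^{-\mathbb E\Sigma'}\le\mathbb Ee^{-\Sigma'}.$$
Summing along the chain gives $\mathbb E\sum ve^{-\Sigma}\le1$. Now insert the lower bound on $v$. ∎

By (26) and Lemma 13,
$$\log(R_a/R_{a'})\le C\,\frac{u_a-u_{a'+1}}{u_1-u_a}+o(1).$$
If $a\ge n^{0.9}$, then $u_1-u_a\ge\frac13\sqrt{\log n}$ by (2), and comparison with $R_o=1$ gives $|\log R_a|\le C$. For $2\le a<n^{0.9}$, compare if necessary with an index $a'$ for which $u_1-u_{a'}\sim\log^{0.1}n$, and then with $o$. This gives $|\log R_a|\le C\log^{0.7}n$, which is $o(\log b_a)$.

We also apply Jensen's inequality to $\pi_P$ in both directions, using the sharper ratio in (22). Each window contains $O(\ell)$ jumps, so for generic $P$,
$$|\log R_P|\le Cb_P^2m^3/\sqrt n+O(\tau_P+n^{-0.26})\le Cb_P^2\theta^2m/M .$$
This is $o(1)$ when $b_P\le\theta^{-1/2}$. Since each $R_P$ is an average of consecutive ratios, these estimates give the bounds on $R_P$ in (W1), with room for the change to the new window.

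Finally, suppose $m\ge K$ and start a chain of type $O$ in the tube. Each jump escapes with probability $O(1/m^2)$, and each wait uses $O(1)$ of the clock on average. So with probability at least $1/2$, the chain makes $cm^2$ jumps in windows whose weight has norm at least $m/2$. Lemma 13 gives
$$cm^3/\sqrt n\le\mathcal G_O[\mu/\sqrt n]\le C/\sqrt{\log n}.$$
Thus $m=O(M\log^{-1/6}n)=o(\theta M)$, which completes (W1).

As $m^2$ increases by $\Theta(\ell_0)$ in each ordinary window, there are only finitely many such windows. We therefore reach the last window, with $\Delta\sim n^{-10\varepsilon}$.

### 3.7 The last window

At its start, $\sigma_0-\sigma_1=(1+o(1))\Delta$ by (W3). Take $A\ni1$ in the tube with $\Phi(A)\asymp1$, and let $A'=A-1+j$ for some $j\notin A$. Put $r=\Phi(A')/\Phi(A)$, so that $r=\exp(\sigma_0-\sigma_1+O(\delta L))$.

The neighbours of $A$ that omit $j$ are exactly the neighbours of $A'$ that omit $1$. By Lemma 11, these carry a fraction $1-\lambda$ of $D(A)$ and a fraction $(1-\lambda)/(1-\lambda+\lambda r^{1/\lambda})$ of $D(A')$. The errors are at most $\delta n^{o(1)}$. Hence
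$$\frac{dr}{d\log\Phi(A)}=\frac{D(A')}{D(A)}-r\ge1-\lambda+\lambda r^{1/\lambda}-r-\delta n^{o(1)}\ge(r-1)^2-\delta n^{o(1)} .$$

Choose a new $A$ each time $\sigma_1$ advances by one. This changes $r$ by $O(\delta L)$. Both errors are much smaller than $(r-1)^2$, because $r-1\ge cn^{-10\varepsilon}$ and $\delta=n^{-30\varepsilon}$. So $\sigma_0-\sigma_1$ reaches $\Delta_*$ after the clocks have advanced by $O(n^{10\varepsilon})=o(\ell)$.

At that time, repeat the proofs of Lemmas 7 and 11 with all of $\Omega$ in place of the neighbours of $A$. The marginals are now $p+o(1)$, and the tilt is $\sigma/(p(1-p)m^2)=1/\lambda-1$ up to the same errors. The mean height is $H^*$, so the mass of $\rho$ lies in the tube. We obtain $\langle\rho\rangle\ge e^{-Cm^2}$ and
$$\frac{\langle\rho\,1_{\mathcal A_1}\rangle}{\langle\rho\,1_{\Omega\setminus\mathcal A_1}\rangle}=(1+o(1))\,\lambda\,e^{(1/\lambda-1)\Delta_*}.$$
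This exceeds $1/\beta$ if $\Delta_*$ is large. Since $t\le Cm^2=o(n^{1/3})$ and $\rho\le n^C$, Theorem 3 is proved. ∎

## 4 Summary

For $k=\lfloor\alpha n\rfloor$ with $\alpha\le1/4$, we have found the size of $\mathcal I_k$ up to a factor $e^{O(n^{1/3})}$ and shown that it lies almost entirely in one star.

We prove nothing for $\alpha>1/4$. The restriction is used in (5), (6), Lemma 9, (22) and (25). We conjecture that Theorem 2 holds as long as the formula in (a) is exponentially larger than $N/d$, that is, for $\alpha<0.449\ldots$.

The proof also gives no rate in (b). We expect that only $e^{o(n)}N/d$ members of $\mathcal I_k$ avoid $v$.
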